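\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\T}{{\mathbb Z}^d_m}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Ent}{{\mathbb H}}

\begin{document}

\title{A short proof of the structure theorem\\ for $H$-colorings of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $H$-coloring of a graph is a homomorphism from that graph to $H$. Engbers and Galvin showed that for $m$ even and $d$ large, a typical weighted $H$-coloring of the torus $\T$ takes nearly all of its values on one bipartition class from a set $A$, and nearly all of its values on the other from a set $B$, where $(A,B)$ is a completely joined pair of maximum weight.

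We give a short, self-contained proof of their theorem, with exponentially small error terms and for arbitrary positive real weights. Its core is one inequality, obtained by applying the entropy chain rule once to the torus and once to the neighbors of a vertex in a subcube. The same inequality gives long-range influence for proper $q$-colorings with $q$ as large as $d/(100\log d)$.
\end{abstract}

\section{Introduction and statement of results} \label{sec-intro}

Let $G$ be a finite simple graph, and let $H$ be a finite graph, possibly with loops, that has at least one edge. An {\em $H$-coloring} of $G$ is a map $f:V(G)\to V(H)$ sending edges to edges, and $\Hom(G,H)$ is the set of all such maps. We call the vertices of $H$ {\em colors} and denote their number by $q$. Proper $q$-colorings arise from $H=K_q$, and independent sets from an edge with a loop at one end. In statistical physics one also fixes positive weights $\Lambda=(\lambda_a : a\in V(H))$ and studies the distribution
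$$
p_\Lambda(f)=\frac1Z\prod_{x\in V(G)}\lambda_{f(x)}
$$
on $\Hom(G,H)$, where $Z$ is the normalizing constant.

Here $G$ will be the {\em even discrete torus} $\T$, with $m\geq2$ even. Its vertex set is $V=\{0,\ldots,m-1\}^d$, and the neighborhood $N_x$ of $x$ consists of the vertices obtained by changing one coordinate of $x$ by $\pm1$ modulo $m$. The parity of the coordinate sum splits $V$ into bipartition classes $\cE$ and $\cO$. The case $m=2$ is the hypercube.

For sets of colors $A,B$, write $A\sim B$ if $ab\in E(H)$ for all $a\in A$ and $b\in B$. Put $\lambda_A=\sum_{a\in A}\lambda_a$ and $n(A)=\{b:A\sim\{b\}\}$, and let
$$
\eta=\max\{\lambda_A\lambda_B:A\sim B\},\qquad \cM=\{(A,B):A\sim B,\ \lambda_A\lambda_B=\eta\}.
$$
Since the weights are positive,
\begin{equation} \label{eq-max}
(A,B)\in\cM\quad\mbox{implies}\quad A=n(B)\ \mbox{ and }\ B=n(A).
\end{equation}
If $A\sim B$ then every map sending $\cE$ into $A$ and $\cO$ into $B$ is an $H$-coloring, and so
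\begin{equation} \label{eq-trivial}
Z\geq\eta^{m^d/2}.
\end{equation}

One expects a typical $H$-coloring to resemble one of those counted in (\ref{eq-trivial}). On the hypercube this was established by Korshunov and Sapozhenko \cite{KS} for independent sets and by Galvin \cite{Galvin} for proper $3$-colorings. Engbers and Galvin \cite{EG}, extending an entropy argument of Kahn \cite{Kahn}, proved it for all $H$, all even $m$ and all rational $\Lambda$. Jenssen and Keevash \cite{JK} later obtained a far more precise description, valid for real weights, by combining entropy with graph containers and the cluster expansion. Peled and Spinka \cite{PS1,PS2} proved long-range order on ${\mathbb Z}^d$ under a symmetry assumption on $\cM$. For independent sets, Hadas and Peled \cite{HP} recently proved long-range order at fugacities down to order $(\log d)/d$, using Shearer's inequality and a sparse exposure of the configuration.

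Our purpose is to give a short proof of the results of \cite{EG}. Unless stated otherwise, $H$, $\Lambda$ and $m$ are fixed, implicit constants may depend on them, and $d$ is sufficiently large. The next two statements contain \cite[Theorems 1.1 and 1.2]{EG}, without the assumption that $\Lambda$ is rational.

\begin{thm} \label{thm-coarse}
The set $\Hom(\T,H)$ can be partitioned into a class $C(0)$ and nonempty classes $C(A,B)$, $(A,B)\in\cM$, so that the following hold.
\begin{enumerate}
\item $p_\Lambda(C(0))\leq2^{-\Omega(d)}$.
\item If $f\in C(A,B)$ then, with at most $(m-\Omega(1))^d$ exceptions, every $x\in\cE$ has $f(x)\in A$ and $f(N_x)=B$, and every $y\in\cO$ has $f(y)\in B$ and $f(N_y)=A$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm-fine}
The partition in Theorem \ref{thm-coarse} can be chosen so that the following also hold, for all $(A,B)\in\cM$, $a\in A$ and $b\in B$.
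\begin{enumerate}
\item Every $f\in C(A,B)$ uses $a$ on a proportion $\lambda_a/\lambda_A\pm2^{-\Omega(d)}$ of $\cE$, and uses $b$ on a proportion $\lambda_b/\lambda_B\pm2^{-\Omega(d)}$ of $\cO$.
\item $p_\Lambda(C(A,B))=p_\Lambda(C(B,A))$.
\item $p_\Lambda(C(A,B))=p_\Lambda(C(\varphi(A),\varphi(B)))$ for each weight-preserving automorphism $\varphi$ of $H$.
\item For all $x\in\cE$ and $y\in\cO$,
\begin{align*}
p_\Lambda(f(x)=a\mid f\in C(A,B))&=(1\pm2^{-\Omega(d)})\,\lambda_a/\lambda_A,\\
p_\Lambda(f(y)=b\mid f\in C(A,B))&=(1\pm2^{-\Omega(d)})\,\lambda_b/\lambda_B.
\end{align*}
\end{enumerate}
\end{thm}

Following \cite{EG}, call an edge $uv$ {\em ideal} if $(f(N_v),f(N_u))\in\cM$. Both theorems rest on the following estimate, whose unweighted case is \cite[Theorem 1.4]{EG}.

\begin{thm} \label{thm-edge}
If $f$ has distribution $p_\Lambda$, then for every edge $uv$ of $\T$,
$$
\Pr(\mbox{$uv$ is not ideal})\leq2^{-\Omega(d)}.
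$$
The implicit constant depends only on $H$ and $\Lambda$.
\end{thm}

The proof in \cite{EG} applies a conditional form of Shearer's lemma to a cover of the torus by $m$-cycles and their neighborhoods, using an interleaved order on levels. It then solves an extremal problem for $m$-tuples of color sets, and bootstraps a preliminary bound of $O(1/d)$. Adaptations of this scheme appear in \cite{JK,LMP}.

Two observations let us dispense with all of these steps. First, almost every vertex is lexicographically last in a subcube of dimension about $d/3$. By symmetry, we may therefore bound the entropy per vertex by the entropy of one color given {\em all} the other colors in such a subcube. Second, this much conditioning lets us use two constraints on $f(u)$ at once: it is one of the colors seen by $v$, and it is adjacent to every color seen by $u$. The resulting lists of candidates for $f(u)$ and $f(v)$ are completely joined, so the only extremal fact we need is the definition of $\eta$.

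Several ingredients come from earlier work. We keep the strategy of Kahn \cite{Kahn} and of Engbers and Galvin: compare an entropy bound with (\ref{eq-trivial}), reveal the set of colors on a neighborhood, and bound the cost of revealing it in terms of the probability being estimated. Lexicographic exposure and the addition of an energy term to the entropy are standard for random fields \cite[Chapter 15]{Georgii}, and the latter is also how weights are handled in \cite{HP}. In deducing Theorem \ref{thm-coarse} we replace the isoperimetric inequality used in \cite{EG} by a union bound along paths, as Li, McKinley and Park do in \cite[Section 3]{LMP}.

\medskip

Section \ref{sec-structure} deduces Theorems \ref{thm-coarse} and \ref{thm-fine} from Theorem \ref{thm-edge}, and Section \ref{sec-edge} proves Theorem \ref{thm-edge}. These two sections are the whole proof. Section \ref{sec-q} gives an application to proper colorings with many colors, and Section \ref{sec-discussion} contains closing remarks.

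\section{Proofs of Theorems \ref{thm-coarse} and \ref{thm-fine}} \label{sec-structure}

Given $f$, say that $x$ {\em agrees} with $(A,B)\in\cM$ if $x\in\cE$ and $f(N_x)=B$, or if $x\in\cO$ and $f(N_x)=A$. By (\ref{eq-max}) this forces $f(x)\in A$ in the first case and $f(x)\in B$ in the second, and a vertex agrees with at most one pair. The two ends of an ideal edge agree with the same pair.

Let $\varepsilon$ be the probability in Theorem \ref{thm-edge}, which is the same for all edges, and set
$$
\varepsilon'=q\left(1-\frac{\min_a\lambda_a}{\lambda_{V(H)}}\right)^d,\qquad
\delta=\left(md\varepsilon+\varepsilon'+m^{-d/2}\right)^{1/2}\leq2^{-\Omega(d)}.
$$
For a nonempty set of colors $A$, let $\pi_A$ be the distribution $\pi_A(a)={\bf1}_{\{a\in A\}}\lambda_a/\lambda_A$. Let $\rho_\cE(a)$ and $\rho_\cO(a)$ be the proportions of $\cE$ and $\cO$ that have color $a$. Define $C(A,B)$ to be the set of $f\in\Hom(\T,H)$ for which
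\begin{itemize}
\item[(i)] all but at most $\delta m^d$ vertices agree with $(A,B)$, and
\item[(ii)] $|\rho_\cE(a)-\pi_A(a)|\leq3\delta$ and $|\rho_\cO(a)-\pi_B(a)|\leq3\delta$ for every color $a$.
\end{itemize}
These sets are disjoint because $\delta<1/2$. Let $C(0)$ be the complement of their union.

Statement 2 of Theorem \ref{thm-coarse} and statement 1 of Theorem \ref{thm-fine} hold by definition. The rest of Theorem \ref{thm-fine} follows from symmetry. Translation by a unit vector is a weight-preserving bijection from $C(A,B)$ to $C(B,A)$, and composition with $\varphi$ is one from $C(A,B)$ to $C(\varphi(A),\varphi(B))$. Translations by elements of $\cE$ preserve $C(A,B)$ and act transitively on $\cE$, so for $x\in\cE$ and $a\in A$,
$$
p_\Lambda(f(x)=a\mid f\in C(A,B))=\Ex\left[\rho_\cE(a)\mid f\in C(A,B)\right]=\lambda_a/\lambda_A\pm3\delta.
$$
The same argument applies to $\cO$. It remains to show that $C(0)$ is small and that each $C(A,B)$ is nonempty.

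Choose $f$ according to $p_\Lambda$. Let $(A,B)$ be the pair with which the origin agrees, or a fixed member of $\cM$ if there is none. For each vertex $x$ fix a walk from the origin to $x$ with between $1$ and $md$ edges. If all of these edges are ideal then $x$ agrees with $(A,B)$. So $x$ fails to agree with probability at most $md\varepsilon\leq\delta^2$, and by Markov's inequality (i) fails with probability at most $\delta$.

Given the colors on $\cO$, the colors $f(x)$, $x\in\cE$, are independent with distributions $\pi_{n(f(N_x))}$. Thus $\rho_\cE(a)$ has conditional mean
$$
\bar\rho_\cE(a)=\frac2{m^d}\sum_{x\in\cE}\pi_{n(f(N_x))}(a)
$$
and conditional variance at most $1/(2m^d)\leq\delta^4/2$. By Chebyshev's inequality,
$$
\Pr(|\rho_\cE(a)-\bar\rho_\cE(a)|>\delta)\leq\delta^2/2.
$$
Whenever (i) holds, all but $\delta m^d$ terms of the sum equal $\pi_A(a)$, so $|\bar\rho_\cE(a)-\pi_A(a)|\leq2\delta$. Treating $\cO$ likewise and summing over colors, we get
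$$
p_\Lambda(C(0))\leq\delta+q\delta^2\leq2^{-\Omega(d)}.
$$

Finally, fix any $(A,B)\in\cM$ and color the vertices independently, using $\pi_A$ on $\cE$ and $\pi_B$ on $\cO$. The result is an $H$-coloring in which each vertex fails to agree with $(A,B)$ with probability at most $\varepsilon'\leq\delta^2$. The same uses of Markov's and Chebyshev's inequalities put it in $C(A,B)$ with probability at least $1-\delta-q\delta^2>0$. \qed

\section{Proof of Theorem \ref{thm-edge}} \label{sec-edge}

\subsection{Entropy}

Logarithms are natural, and $\Ent$ denotes the entropy of a random variable with finite range. We use the following standard facts (see \cite[Chapter 2]{CT}): the bounds $0\leq\Ent(X\mid Y)\leq\log|{\rm range}(X)|$; the chain rule
$$
\Ent(X_1,\ldots,X_r\mid Y)=\sum_{i=1}^r\Ent(X_i\mid X_1,\ldots,X_{i-1},Y);
$$
and the inequality $\Ent(X\mid Y)\leq\Ent(X\mid Y')$, valid when $Y$ determines $Y'$. We also use Fano's inequality, in this form: if $X$ takes at most $r$ values, and differs from some function of $Y$ with probability at most $p\leq1$, then
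\begin{equation} \label{eq-fano}
\Ent(X\mid Y)\leq p\log(er/p),
\end{equation}
where the right-hand side is $0$ if $p=0$.

Weights enter through one further fact. If $X$ is a random color and $Y$ determines a set $A$ containing $X$, then
\begin{equation} \label{eq-jensen}
\Ent(X\mid Y)+\Ex\log\lambda_X\leq\Ex\log\lambda_A.
\end{equation}
Indeed, if $(p_a)$ is the distribution of $X$ given a value of $Y$, then $\sum_ap_a\log(\lambda_a/p_a)\leq\log\lambda_A$ by Jensen's inequality.

\subsection{Notation and definitions}

Let $f$ have distribution $p_\Lambda$. We write $f_S$ for the restriction of $f$ to $S\subseteq V$, as opposed to the set of colors $f(S)$.

A {\em $k$-cube} is a set $K=I_1\times\cdots\times I_d\subseteq V$ in which $k$ of the factors have the form $\{j,j+1\}$ (mod $m$) and the others are singletons. Let $1\leq k\leq d/3$, and let $u,v$ be adjacent vertices of a $k$-cube $K$. Translations, together with permutations and reflections of coordinates, preserve $p_\Lambda$ and can be combined to carry $(K,u,v)$ to
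$$
\left(\{0,1\}^k\times\{0\}^{d-k},\ (0,\ldots,0),\ (1,0,\ldots,0)\right).
$$
So for given $k$ all such triples, including $(K,v,u)$, are equivalent. This is the symmetry used below.

The {\em palette} of $x\in K$ is $P_x=f(N_x\cap K)$. Say that $uv$ is {\em ideal in $K$} if $(P_v,P_u)\in\cM$, and let $\varepsilon_k$ be the probability that it is not. Define random sets
$$
A=P_v\cap n(P_u),\qquad B=P_u\cap n(P_v).
$$
Then $f(u)\in A$ and $f(v)\in B$. Also $A\sim B$, since $A\subseteq P_v$ and $B\subseteq n(P_v)$. Finally, put $\theta=e^{-d/18}\log q$.

\subsection{An inequality on subcubes}

\begin{lemma} \label{lem-key}
With the notation above,
$$
\frac12\,\Ex\log\frac{\eta}{\lambda_A\lambda_B}\leq\frac{\Ent(P_v\mid P_u)}{k}+\theta.
$$
\end{lemma}

\begin{proof}
By symmetry, the quantities
$$
h=\Ent(f(x)\mid f_{K\setminus\{x\}})\qquad\mbox{and}\qquad\ell=\Ex\log\lambda_{f(x)}
$$
depend neither on the $k$-cube $K$ nor on $x\in K$. We bound $h+\ell$ from both sides.

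Expand $\Ent(f)$ by the chain rule, taking the vertices in lexicographic order. A vertex $x$ with at least $k$ nonzero coordinates is the last vertex of some $k$-cube: take $I_i=\{x_i-1,x_i\}$ in $k$ of these coordinates and $I_i=\{x_i\}$ elsewhere. Such a vertex contributes at most $h$. Each remaining vertex contributes at most $\log q$, and by Hoeffding's inequality \cite{Hoeffding} the proportion of these is
$$
\Pr({\rm Bin}(d,1-1/m)<k)\leq\Pr({\rm Bin}(d,1/2)\leq d/3)\leq e^{-d/18}.
$$
Hence $\Ent(f)\leq m^d(h+\theta)$. The definition of $p_\Lambda$ gives $\Ent(f)+m^d\ell=\log Z$, so by (\ref{eq-trivial}),
\begin{equation} \label{eq-lower}
h+\ell\geq\tfrac12\log\eta-\theta.
\end{equation}

Now let $S=N_v\cap K$, a set of size $k$ containing $u$, and let $Y=f_{K\setminus S}$. Each of the $k$ terms in the chain rule for $\Ent(f_S\mid Y)$ is at least $h$. Note that $f_S$ determines $P_v$, and that $Y$ determines $P_x$ for every $x\in S$, because $S$ spans no edge. Therefore
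\begin{align*}
kh\leq\Ent(f_S\mid Y)&=\Ent(P_v\mid Y)+\Ent(f_S\mid P_v,Y)\\
&\leq\Ent(P_v\mid P_u)+\sum_{x\in S}\Ent(f(x)\mid P_v,P_x)\\
&=\Ent(P_v\mid P_u)+k\,\Ent(f(u)\mid P_v,P_u),
\end{align*}
the last step by symmetry. The pair $(P_v,P_u)$ determines $A$, which contains $f(u)$, so (\ref{eq-jensen}) gives
\begin{equation} \label{eq-upper}
h+\ell\leq\frac{\Ent(P_v\mid P_u)}{k}+\Ex\log\lambda_A.
\end{equation}
Exchanging $u$ and $v$ exchanges $A$ and $B$, so $\Ex\log\lambda_A=\frac12\Ex\log(\lambda_A\lambda_B)$. The lemma now follows from (\ref{eq-lower}) and (\ref{eq-upper}).
\end{proof}

\subsection{The proof of Theorem \ref{thm-edge}}

Since $H$ is finite, there is $\gamma=\gamma(H,\Lambda)>0$ such that $\lambda_{A'}\lambda_{B'}\leq e^{-\gamma}\eta$ whenever $A'\sim B'$ and $(A',B')\notin\cM$.

If $(A,B)\in\cM$ then $uv$ is ideal in $K$. Indeed, $B\subseteq n(P_v)$ and (\ref{eq-max}) give $P_v\subseteq n(B)=A\subseteq P_v$, and similarly $P_u=B$. So the left-hand side in Lemma \ref{lem-key} is at least $\gamma\varepsilon_k/2$. On the other hand, if $uv$ is ideal in $K$ then $P_v=n(P_u)$. Applying (\ref{eq-fano}) to the right-hand side, we obtain
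$$
\frac{\gamma\varepsilon_k}{2}\leq\frac{\varepsilon_k}{k}\log\frac{2^qe}{\varepsilon_k}+\theta.
$$
One of the two terms on the right is at least $\gamma\varepsilon_k/4$, and so
\begin{equation} \label{eq-cube}
\varepsilon_k\leq\max\left\{2^qe^{1-\gamma k/4},\ 4\theta/\gamma\right\}.
\end{equation}

To pass from palettes to whole neighborhoods, take $k=\lfloor d/3\rfloor$ and any $k$-cube $K$ containing the given edge $uv$. Let $w\in N_u$ differ from $u$ in coordinate $i$. Choose a $(k-1)$-cube $F$, with $u\in F\subseteq K$, on which coordinate $i$ is constant. Let $F'$ be the $k$-cube containing $F$ and $w$, and let $z$ be a neighbor of $u$ in $F$. With probability at least $1-\varepsilon_{k-1}-\varepsilon_k$, the edge $uz$ is ideal in both $F$ and $F'$. Two pairs in $\cM$ that are nested (in both entries) must be equal, so in this case
$$
f(w)\in f(N_u\cap F')=f(N_u\cap F)\subseteq P_u.
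$$
The same holds with $v$ in place of $u$. As each vertex has at most $2d$ neighbors, we have $f(N_u)=P_u$ and $f(N_v)=P_v$ except with probability at most $4d(\varepsilon_{k-1}+\varepsilon_k)$. Hence
\begin{equation} \label{eq-full}
\Pr(\mbox{$uv$ is not ideal})\leq\varepsilon_k+4d(\varepsilon_{k-1}+\varepsilon_k),
\end{equation}
which by (\ref{eq-cube}) is at most $2^{-\Omega(d)}$, uniformly in $m$. \qed

\section{Coloring with $q=q(d)$ colors} \label{sec-q}

In the terminology of \cite{EG}, a model has {\em long-range influence} if the ratio of $\Pr(f(x)=a\mid f(y)=b)$ to $\Pr(f(x)=a)$ fails to tend to $1$, for some colors $a,b$ and some vertices $x,y$ whose distance tends to infinity with $d$. For uniform proper $q$-colorings, Engbers and Galvin proved this when $q<(\log_2d)/(m+2)$, and conjectured it for $q$ up to the degree of the torus \cite[Section 5]{EG}. On ${\mathbb Z}^d$, the long-range order results of \cite{PS1} allow $q$ up to $d^{1/10-o(1)}$. Applying Fano's inequality one color at a time brings us within a logarithmic factor of the conjectured range.

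\begin{thm} \label{thm-q}
Fix $m\geq2$ even, let $2\leq q\leq d/(100\log d)$, and let $f$ be a uniformly chosen proper $q$-coloring of $\T$. For $d$ large, all $x\in\cE$ and $y\in\cO$, and every color $a$,
$$
\frac{\Pr(f(x)=a\mid f(y)=a)}{\Pr(f(x)=a)}\leq\frac{9m}{d^2}.
$$
\end{thm}

\begin{proof}
Lemma \ref{lem-key} has no implicit constants, so it applies when $q$ varies with $d$. Here $\eta=\lfloor q^2/4\rfloor$, $A=P_v\setminus P_u$ and $B=P_u\setminus P_v$. Call a color {\em bad} if it lies in both or neither of $P_u$ and $P_v$. There are $t=q-|A|-|B|$ bad colors, and each color is bad with the same probability $\tau=\Ex t/q$.

We have $|A||B|\leq(1-t/q)\eta$. This is clear for $t=0$, and for $t\geq1$ it follows from $|A||B|\leq(q-t)(q-1)/4$. So the left-hand side in Lemma \ref{lem-key} is at least $\tau/2$. Unless $a$ is bad, ${\bf1}_{\{a\in P_v\}}={\bf1}_{\{a\notin P_u\}}$. Applying (\ref{eq-fano}) to each of the $q$ indicators that make up $P_v$, we obtain
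$$
\frac\tau2\leq\frac{q\tau}{k}\log\frac{2e}{\tau}+\theta,
\qquad\mbox{and so}\qquad
\tau\leq\max\left\{2e^{1-k/(4q)},\ 4\theta\right\}.
$$
For $d/4\leq k\leq d/3$ and $d$ large this is at most $d^{-6}$. Thus $P_u$ and $P_v$ are complementary except with probability at most $d^{-5}$.

Nested complementary pairs are equal, so the proof of (\ref{eq-full}) applies with the set of complementary pairs in place of $\cM$. It shows that $f(N_u)$ and $f(N_v)$ are complementary except with probability at most $9d^{-4}$. Join $x$ to $y$ by a path, necessarily of odd length, with at most $md$ edges. With probability at least $1-9md^{-3}$ every edge of the path has this property. In that case $f(N_x)$ and $f(N_y)$ are complementary, so $f(x)\in f(N_y)$ and $f(x)\neq f(y)$. By the symmetry of the colors, the ratio in the theorem equals $q\Pr(f(x)=f(y))$, which is at most $9md^{-2}$.
\end{proof}

\section{Discussion and open problems} \label{sec-discussion}

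\subsection{Varying $m$ with $d$}

The argument of \cite{EG} allows $m$ to grow at most logarithmically with $d$; see \cite[Section 6.3]{EG}. Our bound in Theorem \ref{thm-edge} does not involve $m$, and Section \ref{sec-structure} needs only $md\varepsilon\leq2^{-\Omega(d)}$. So Theorems \ref{thm-coarse} and \ref{thm-fine} hold uniformly for even $m\leq2^{cd}$, for some $c=c(H,\Lambda)>0$, with at most $2^{-\Omega(d)}m^d$ exceptional vertices. The union bound along paths gives nothing when $d$ is fixed and $m\to\infty$.

\subsection{The number of colors}

Theorem \ref{thm-q} leaves a gap of order $\log d$ to the conjecture of Engbers and Galvin. When $q$ is a small constant multiple of $d$, our proof still shows that a given color is bad at a given edge with only a small constant probability. That is too weak to be summed along a path of length of order $d$. It would be interesting to know whether long-range influence can nevertheless be established in this range.

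\end{document}
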